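\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{\bf\Large Exact Tur\'an and anti-Ramsey numbers of all expansions\\ of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
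\maketitle

\begin{abstract}
The expansion $F^r$ of a hypergraph $F$ is obtained by padding every edge to size $r$ with new vertices of degree one. Exact Tur\'an numbers of expansions have so far been found for special classes of $F$, which do not even include all trees. We show that for every $F$ there is a constant $C$ such that the following hold whenever $C\le r\le n/C$.
\begin{itemize}
\item In every extremal $F^r$-free $r$-graph, membership is decided by a bounded set of vertices, and $\ex(n,F^r)=\sum_i c_i\binom{n-i}{r-i}$. The integers $c_i$ and the finite list of extremal structures do not depend on $n$ or $r$, and can be computed from $F$.
\item The anti-Ramsey number of $F^r$ equals the Tur\'an number of the family obtained from $F^r$ by deleting one edge, plus a computable constant that depends only on $F$.
\end{itemize}
The first statement is an exact form of the junta approximation theorem of Keller--Lifshitz. Both statements are derived from a stability theorem that holds at every order of magnitude.
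\end{abstract}

\section{Introduction}

An $r$-graph is a family of $r$-element sets. For a family $\cF$ of $r$-graphs, the \textbf{Tur\'an number} $\ex(n,\cF)$ is the largest size of an $r$-graph $\cH\subseteq\binom{[n]}{r}$ that contains no member of $\cF$. An $\cF$-free $r$-graph of this size is \textbf{extremal}.

By a \textbf{hypergraph} $F$ we mean a list $e_1,\dots,e_k$ of subsets of a finite set $V(F)$. The edges may have different sizes and may be repeated. For $r>|V(F)|$, the \textbf{expansion} $F^r$ arises by adding $r-|e_i|$ new vertices to each $e_i$, with no new vertex used twice. We write $\cF^r:=\{F^r\colon F\in\cF\}$. Many classical questions of extremal set theory ask for $\ex(n,F^r)$. Examples are the Erd\H{o}s--Ko--Rado theorem, the matching problem, the forbidden intersection problem, the Duke--Erd\H{o}s sunflower problem, and the problems on special simplices and on linear paths, cycles and trees. See the survey of Mubayi--Verstra\"ete~\cite{MV}.

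\subsection{Tur\'an problems for expansions}

For large $n$, exact values are known for two edges~\cite{FF85}, for special simplices~\cite{FF87}, and for paths and cycles~\cite{FJS,FJcycle,KMV1}. For a forest $T$, F\"uredi~\cite{Fu} and Kostochka--Mubayi--Verstra\"ete~\cite{KMV2} proved that
\[
\ex(n,T^r)=(\sigma(T)-1+o(1))\binom{n}{r-1},
\]
where the \textbf{crosscut number} $\sigma(T)$ is the minimum of $|I|+|T-I|$ over independent sets $I$. Stability and exact versions were asked for in~\cite{MV}. They were obtained for certain trees with a critical edge by F\"uredi--Jiang~\cite{FJtree} for $r\ge4$ and by Liu--Song--Yuan~\cite{LSY} for $r=3$, and the latter authors asked for further classes of trees. Hou--Wang~\cite{HW} recently treated odd stars and another class of trees for $r\ge5$.

Keller--Lifshitz~\cite{KL} found an approach that applies to every $F$. They showed that for $C\le r\le n/C$ every $F^r$-free family is approximately contained in an $F^r$-free \textbf{junta}, that is, a family in which membership depends only on the intersection with a set of bounded size. They deduced exact results for a class of $F$ whose extremal families are stars or simple unions of stars. Keevash--Lifshitz--Long--Minzer~\cite{KLLM} extended this work to critical graphs of growing size. For sunflowers, where the extremal families are more complicated, Kupavskii--Noskov~\cite{KN} reduced the exact problem for large $r$ and $n$ to a finite one.

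We show that such a reduction exists for every $F$. To describe the finite problem, let $F$ have edges $e_1,\dots,e_k$. A sequence $(S_1,\dots,S_k)$ of finite sets, not necessarily distinct, is a \textbf{sketch} of $F$ if there are a set $U\subseteq V(F)$ and an injective map $\phi$ defined on $U$ such that
\[
S_i\cap\phi(U)=\phi(e_i\cap U)\ \text{ for all } i,\qquad\text{and the sets } S_i\setminus\phi(U)\text{ are pairwise disjoint.}
\]
The sketch is \textbf{full} if $U=V(F)$. Copies of $F^r$ are exactly the full sketches whose terms are $r$-sets, and a sketch is what one sees of such a copy inside a given set. A family of sets is \textbf{admissible} for $\cF$ if no sketch of a member of $\cF$ has all its terms in the family.

A \textbf{template} is a pair $(J,\cT)$ with $\cT\subseteq 2^J$, and $J$ is its \textbf{core}. When $J\subseteq[n]$, the template \textbf{generates} the $r$-graph
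\[
\gen{\cT}:=\left\{A\in\binom{[n]}{r}\colon A\cap J\in\cT\right\},
\]
which is $\cF^r$-free if $\cT$ is admissible. By inclusion--exclusion,
\begin{equation}\label{eq:size}
|\gen{\cT}|=\sum_{i\ge0}c_i(\cT)\binom{n-i}{r-i},\qquad\text{where}\qquad \sum_{i\ge0}c_i(\cT)x^i:=\sum_{S\in\cT}x^{|S|}(1-x)^{|J|-|S|}.
\end{equation}
In Section~\ref{sec:stab} we define an explicit integer $j_0=j_0(\cF)$. Among the finitely many admissible templates with $|J|\le j_0$, call \textbf{optimal} those for which $(c_0(\cT),c_1(\cT),\dots)$ is lexicographically largest, and denote this sequence by $(c_0,c_1,\dots)$.

\begin{theorem}\label{thm:exact}
Let $\cF$ be a finite nonempty family of hypergraphs, each with at least two edges. There is a constant $C$ such that
\[
\ex(n,\cF^r)=\sum_{i=1}^{j_0}c_i\binom{n-i}{r-i}\qquad\text{for all}\quad C\le r\le n/C.
\]
In this range, the extremal $r$-graphs are exactly those generated by the optimal templates.
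\end{theorem}

\noindent\textbf{Remark.}
\begin{itemize}
\item The empty set belongs to no admissible family, so $c_0=0$ and $c_1$ counts the singletons of an optimal template. For a graph $F$, a family of $t$ singletons is admissible if and only if $t<\sigma(F)$. Hence $c_1=\sigma(F)-1$. For example, for the path with four edges, the extremal family of~\cite{FJS} is generated by the template on $\{x,u,v\}$ consisting of $\{u,v\}$ and all sets containing $x$.
\item A closed formula for the $c_i$ cannot be expected. If $F$ consists of $s$ copies of a $(k-1)$-set, then $c_k$ is the largest size of a $k$-graph with no sunflower of size $s$ (compare~\cite{FF87}). So the finite problem includes the Erd\H{o}s--Rado problem.
\item The uniformity must be large in terms of $\cF$. In particular, the theorem says nothing about $r=3$.
\end{itemize}

The main step is the following stability theorem. For a graph and $m=1$ it is of the same kind as the stability theorems in~\cite{FJtree,LSY}. We need it for every $m$.

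\begin{theorem}[Stability]\label{thm:stab}
Let $\cF$ be as above. For all $m\ge1$ and $\delta>0$ there are $\varepsilon>0$ and $C$ such that the following holds for $C\le r\le n/C$. If $\cH\subseteq\binom{[n]}{r}$ is $\cF^r$-free and
\[
|\cH|\ge\ex(n,\cF^r)-\varepsilon\binom{n-m}{r-m},
\]
then $|\cH\triangle\gen{\cT}|\le\delta\binom{n-m}{r-m}$ for some admissible template $(J,\cT)$ with $|J|\le j_0$.
\end{theorem}

Theorems~\ref{thm:stab} and~\ref{thm:exact} are proved in Sections~\ref{sec:stab} and~\ref{sec:exact}, respectively.

\subsection{Anti-Ramsey problems}

The \textbf{anti-Ramsey number} $\ar(n,F^r)$ is the least $q$ such that every coloring of $\binom{[n]}{r}$ with at least $q$ colors has a rainbow copy of $F^r$, that is, a copy whose edges have distinct colors. Let $F_-$ be the family of hypergraphs obtained from $F$ by deleting one edge and keeping all vertices. The standard construction of Erd\H{o}s--Simonovits--S\'os~\cite{ESS} gives $\ar(n,F^r)\ge\ex(n,F_-^r)+2$. Exact values were found for expansions of paths and cycles by Gu--Li--Shi~\cite{GLS} and Tang--Li--Yan~\cite{TLY}. Liu--Song--Yuan~\cite{LSY} treated, for $r=3$, graphs obtained by adding an edge to certain trees. We prove that for large $r$ the standard lower bound is always sharp up to an additive constant.

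\begin{theorem}\label{thm:ar}
For every hypergraph $F$ with at least three edges there are a constant $C$ and an integer $a(F)\ge2$, computable from $F$, such that
\[
\ar(n,F^r)=\ex(n,F_-^r)+a(F)\qquad\text{for all}\quad C\le r\le n/C.
\]
\end{theorem}

Together with Theorem~\ref{thm:exact}, this determines $\ar(n,F^r)$. The proof is in Section~\ref{sec:ar}.

\medskip
Let us outline the method. To each set $B$ of $|V(F)|$ vertices we attach an admissible family $\cG_B$. It records the small sets $T$ that extend robustly to edges of $\cH$ together with any subset of $B$. If $T\in\cG_B$ for a proportion $q$ of all $B$, then $\cH$ contains at most about a proportion $q^2$ of the $r$-sets containing $T$. On the other hand, each $\cG_B$ supplies an $\cF^r$-free competitor to $\cH$, and averaging over $B$ gives $T$ weight $q$. So extremality forces $q$ to be close to $0$ or $1$. We apply this to sets $T$ of size $1,2,3,\dots$ in turn, and show that the core stops growing after $|V(F)|+1$ rounds.

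Several tools come from earlier work. Lemma~\ref{lem:kernel} is the basic step of the delta-system method. Lemma~\ref{lem:embed} follows an argument of Dinur--Friedgut~\cite{DF}, as used in~\cite{KL}. The decomposition in Claim~\ref{cl:assign} is a version of the spread approximation of Kupavskii--Zakharov~\cite{KZ}, and Lemma~\ref{lem:boot} is modeled on the bootstrapping step of~\cite{KL}.

\section{Preliminaries}

Fix $\cF$, and fix integers $b\ge1$ and $h\ge2$ such that every member of $\cF$ has at most $b$ vertices and at most $h$ edges. Put $p:=r/n$.

Each theorem asserts that something holds when $r$ and $n/r$ are large enough (and, in Theorem~\ref{thm:stab}, $\varepsilon$ is small enough). We therefore work along an arbitrary sequence of instances with $r\to\infty$ and $p\to0$, and prove the conclusion for all sufficiently late terms. The index of the sequence is suppressed. \emph{Bounded} means bounded along the sequence, and all estimates are uniform over sets whose size has a given bound.

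For $\cA\subseteq\binom{V}{a}$, the \textbf{density} of $\cA$ is $\mu(\cA):=|\cA|/\binom{|V|}{a}$. For $K\subseteq X\subseteq V$, let
\[
\cA(K,X):=\{A\setminus K\colon A\in\cA,\ A\cap X=K\}\subseteq\binom{V\setminus X}{a-|K|}\quad\text{and}\quad\cA(K):=\cA(K,K).
\]
We often use that a uniformly random $A\in\binom{[n]}{r}$ satisfies $\Pr[K\subseteq A]\le p^{|K|}$ and, for bounded $X$,
\begin{equation}\label{eq:class}
\Pr[A\cap X=K]=(1+o(1))p^{|K|}.
\end{equation}

\subsection{Sketches}

If a vertex of $U$ is mapped outside all terms of a sketch, then it is isolated and may be dropped from $U$. So, unless the sketch is required to be full, we assume that $\phi(U)\subseteq\bigcup_iS_i$. The following properties are immediate.

\begin{fact}\label{fact:sketch}
Let $(S_1,\dots,S_k)$ be a sketch of $F\in\cF$, with map $\phi$ defined on $U$.
\begin{enumerate}[label=(\roman*)]
\item For every set $J$, the sequence $(S_1\cap J,\dots,S_k\cap J)$ is a sketch of $F$.
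\item A set with more than $b$ elements occurs at most once as a term.
\item If we add to one term some points that lie in no term, we obtain a sketch of $F$.
\item If $\phi$ is extended injectively to $V(F)$ using points that lie in no term, then the sets $S_i\cup\phi(e_i\setminus U)$ form a full sketch of $F$.
\end{enumerate}
\end{fact}

Part (i) shows that admissible templates generate $\cF^r$-free $r$-graphs.

A \textbf{sunflower} with \textbf{kernel} $K$ is a family of sets, any two of which intersect in $K$. By the Erd\H{o}s--Rado lemma~\cite{ER}, every family of more than $L!N^L$ sets of size at most $L$ contains a sunflower with $N$ members.

\begin{lemma}\label{lem:kernel}
Let $L\ge1$ and let $\cG$ be an admissible family of sets of size at most $L$. If $K$ is the kernel of a sunflower with $hL+1$ members in $\cG$, then $\cG\cup\{K\}$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $\cG\cup\{K\}$ contains a sketch. Its terms cover at most $hL$ points, so some member $T$ of the sunflower has $T\setminus K$ disjoint from all terms. By Fact~\ref{fact:sketch}(iii), we may replace one occurrence of $K$ by $T$. Repeating this gives a sketch in $\cG$.
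\end{proof}

\subsection{Rich sets}

A $q$-random subset of $V$ contains each point independently with probability $q$. For $\cU\subseteq2^V$, let $\mu_q(\cU)$ be the probability that this subset belongs to $\cU$. Let $\cA^\uparrow$ be the family of all subsets of $V$ that contain a member of $\cA$.

\begin{lemma}\label{lem:slice}
Let $\cA\subseteq\binom{V}{a}$, where $|V|\ge n/2$ and $a\le r$. If $k\ge1$ is an integer and $q^k\ge4p$, then $\mu(\cA)\le2\mu_q(\cA^\uparrow)^k$.
\end{lemma}

\begin{proof}
Let $W$ be the intersection of $k$ independent $q$-random sets. If $W\in\cA^\uparrow$, then all $k$ sets are in $\cA^\uparrow$, so $\Pr[W\in\cA^\uparrow]\le\mu_q(\cA^\uparrow)^k$. The expected size of $W$ is at least $2r$, so $|W|\ge a$ with probability at least $1/2$ by Chebyshev's inequality. Given this event, a uniformly random $a$-subset of $W$ is uniform in $\binom Va$. Hence $\Pr[W\in\cA^\uparrow]\ge\mu(\cA)/2$.
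\end{proof}

We use Friedgut's junta theorem, with the total influence expressed through Russo's formula.

\begin{theorem}[Friedgut~\cite{Fr}]\label{thm:friedgut}
For all $\zeta,I,\varepsilon>0$ there is $z$ with the following property. Let $\cU\subseteq2^V$ be closed under taking supersets, let $\zeta\le q\le1/2$, and suppose that the derivative of $x\mapsto\mu_x(\cU)$ at $q$ is at most $I$. Then there is a family $\cU'$, membership in which depends only on the intersection with a set of at most $z$ points, such that $\mu_q(\cU\triangle\cU')\le\varepsilon$.
\end{theorem}

Let $\cH\subseteq\binom{[n]}{r}$ and let $\ell\ge1$ be fixed. A set $K$ with $|K|\le\ell$ is \textbf{$\ell$-rich} if there is $\cL\subseteq\cH(K)$ such that $\mu(\cL)\ge p^\ell$ and every point lies in at most $p^{1/3}|\cL|$ members of $\cL$. A point lies in at most a proportion $p$ of all $(r-|K|)$-subsets of $[n]\setminus K$. Therefore
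\begin{equation}\label{eq:dense}
\text{if $|K|\le\ell$ and $\mu(\cH(K))\ge p^{1/2}$, then $K$ is $\ell$-rich.}
\end{equation}

\begin{lemma}\label{lem:embed}
Fix $s\ge2$ and $\ell$. Let $K_1,\dots,K_s$ be $\ell$-rich sets, not necessarily distinct, contained in a bounded set $X$. Then there are $A_1,\dots,A_s\in\cH$ such that $A_i\cap X=K_i$ for all $i$ and the sets $A_i\setminus X$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $q:=1/s$ and split $[n]\setminus X$ at random into $s$ parts, each of which is $q$-random. Fix $i$, take a family witnessing that $K_i$ is rich, and let $\cL$ consist of its members that avoid $X$. Then $\mu(\cL)\ge p^\ell/2$, and every point lies in $o(|\cL|)$ members of $\cL$. It suffices to show that $\mu_q(\cL^\uparrow)\to1$, since then with positive probability every part contains a member of the corresponding family.

Suppose that $\mu_q(\cL^\uparrow)\le1-\eta$ along a subsequence, where $0<\eta<1$ is fixed. By the mean value theorem, the derivative of $\mu_x(\cL^\uparrow)$ is at most $2/q$ at some $x\in[q/2,q]$. Apply Theorem~\ref{thm:friedgut} at $x$ with $\varepsilon:=(\eta/2)(q/2)^{\ell+1}$. We obtain a family $\cU'$ determined by a bounded set $Z$, with $\mu_x(\cU')\le1-\eta/2$.

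Let $W$ be $x$-random. Given $W\notin\cU'$, the probability that $W\in\cL^\uparrow$ is at most $2\varepsilon/\eta\le x^{\ell+1}$. So the same bound holds given some value of $W\cap Z$, and by monotonicity it holds given $W\cap Z=\emptyset$. Thus $\cL':=\cL(\emptyset,Z)$ satisfies $\mu_x(\cL'^\uparrow)\le x^{\ell+1}$. Lemma~\ref{lem:slice}, with the largest $k$ such that $x^k\ge4p$, gives
\[
\mu(\cL')\le2(8p/q)^{\ell+1}=o(p^\ell).
\]
This is impossible, because $Z$ is bounded and so $|\cL'|=(1-o(1))|\cL|$.
\end{proof}

We call $\cH$ \textbf{tame} if, for every fixed $\ell$, eventually no member of $\cF$ has a full sketch consisting of $\ell$-rich sets. Lemma~\ref{lem:embed}, with $X$ containing all terms and $\phi(V(F))$, turns such a sketch into a copy of $F^r$. Hence \emph{$\cF^r$-free $r$-graphs are tame}. We work with tame $r$-graphs because they also arise in the anti-Ramsey problem.

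\subsection{Local admissible families}

Fix $L\ge1$. For $B\in\binom{[n]}{b}$, let $\cG_B$ be the smallest family that
\begin{itemize}
\item contains every $T\subseteq[n]\setminus B$ with $|T|\le L$ such that $T\cup Y$ is $(L+b)$-rich for all $Y\subseteq B$, and
\item contains the kernel of each of its sunflowers with $hL+1$ members.
\end{itemize}

\begin{lemma}\label{lem:local}
Suppose that $\cH$ is tame.
\begin{enumerate}[label=(\roman*)]
\item For every $B$, the family $\cG_B$ is admissible.
\item If $|T|\le L$ and $B\in\binom{[n]}{b}$ is uniformly random, then $\mu(\cH(T))\le\Pr[T\in\cG_B]^2+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that sets of the first kind form a sketch of $F\in\cF$. Map $V(F)\setminus U$ injectively into $B$. Fact~\ref{fact:sketch}(iv) gives a full sketch consisting of rich sets, a contradiction. By Lemma~\ref{lem:kernel}, adding kernels one at a time preserves admissibility.

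(ii) Choose a uniformly random $r$-set $A\supseteq T$, and then two random disjoint $b$-sets $B_1,B_2\subseteq A\setminus T$. Call $Y$ thin if $\mu(\cH(T\cup Y))<p^{1/2}$. If $Y$ is a random subset of $A\setminus T$ of a given size, then conditionally on $Y$ the set $A$ is uniform among the $r$-sets containing $T\cup Y$. So the probability that $A\in\cH$ and that $B_1$ or $B_2$ has a thin subset is at most $2^{b+1}p^{1/2}$. If neither has a thin subset, then $T\in\cG_{B_1}\cap\cG_{B_2}$ by~\eqref{eq:dense}. Finally, $(B_1,B_2)$ is within total variation distance $o(1)$ of a pair of independent uniform $b$-subsets of $[n]$.
\end{proof}

\section{Proofs for hypergraph Tur\'an results}

\subsection{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Let $s_0:=0$, and for $j\ge0$ define
\[
L_j:=s_j+(j+2)(2b+4),\qquad Q_j:=2^{s_j}L_j!\,(hL_j+1)^{L_j},\qquad
s_{j+1}:=\begin{cases}s_j+2(j+1)Q_j&\text{if }j\le b,\\ s_j&\text{if }j>b.\end{cases}
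\]
Put $j_0:=s_{b+1}$. Since $\binom{n-m}{r-m}=(1+o(1))p^m\binom nr$, Theorem~\ref{thm:stab} follows from the next statement.

\begin{proposition}\label{prop:stab}
Fix $m\ge1$. Suppose that $\cH$ is tame and $\mu(\cH)\ge\ex(n,\cF^r)/\binom nr-o(p^m)$. Then $\mu(\cH\triangle\gen{\cT})=o(p^m)$ for some admissible template $(J,\cT)$ with $|J|\le j_0$.
\end{proposition}

\begin{proof}
The lower bound on $\mu(\cH)$ is used only in the following form:
\begin{equation}\label{eq:beat}
\mu(\gen{\cT'})\le\mu(\cH)+o(p^m)\quad\text{for every admissible template }(J',\cT').
\end{equation}
We prove by induction on $j=0,\dots,m$ that there is an admissible template $(J,\cT)$ with
\[
|J|\le s_j\qquad\text{and}\qquad D:=\mu(\cH\triangle\gen{\cT})=o(p^j).
\]
No admissible family contains $\emptyset$, so Lemma~\ref{lem:local} with $T=\emptyset$ gives $\mu(\cH)=o(1)$. Thus the empty template works for $j=0$.

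Now let $0\le j<m$ and let $(J,\cT)$ be given. Put
\[
\cE:=\cH\setminus\gen{\cT},\qquad\cM:=\gen{\cT}\setminus\cH,\qquad L:=L_j,\qquad Q:=Q_j,
\]
and define the families $\cG_B$ with this value of $L$. By~\eqref{eq:beat},
\begin{equation}\label{eq:DE}
D\le2\mu(\cE)+o(p^m).
\end{equation}
Call a set $T$ \textbf{bad} if $T\cap J\notin\cT$. For $J'\supseteq J$ and $i\ge0$, let
\[
\cT_i(J'):=\{T\subseteq J'\colon|T|\le i\text{ and $T$ is not bad}\},
\]
regarded as a template with core $J'$.

\begin{claim}\label{cl:noimprove}
If $G$ is bad and $|G|\le i\le j$, then $\cT_i(J\cup G)\cup\{G\}$ is not admissible.
\end{claim}

\begin{proof}
By~\eqref{eq:class}, the $r$-graph generated by this template misses a part of $\gen{\cT}$ of density $O(p^{i+1})$, and has a part of density at least $(1-o(1))p^i$ outside $\gen{\cT}$. Since $\mu(\cH)\le\mu(\gen{\cT})+o(p^j)$, it violates the inequality in~\eqref{eq:beat}.
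\end{proof}

From now on $B$ is a uniformly random $b$-subset of $[n]\setminus J$. This changes the probability in Lemma~\ref{lem:local}(ii) by $o(1)$.

A \textbf{generator} at $B$ is a bad set $G\in\cG_B$ such that no proper subset of $G$ in $\cG_B$ has the same intersection with $J$. The generators with a given intersection with $J$ contain no sunflower with $hL+1$ members, because its kernel would belong to $\cG_B$. Hence there are at most $Q$ generators at $B$. Let $g(G)$ be the probability that $G$ is a generator at $B$. Then
\begin{equation}\label{eq:sumg}
\sum_Gg(G)\le Q.
\end{equation}

For $0\le i\le j$, call $B$ \textbf{$i$-clean} if $\mu(\cM(Y))\le p^i/4$ for all $Y\subseteq B$. The average of $\mu(\cM(Y))$ over all sets $Y\subseteq[n]$ of a given size is $\mu(\cM)$. So Markov's inequality gives
\begin{equation}\label{eq:beta}
\beta_i:=\Pr[B\text{ is not $i$-clean}]=O(D/p^i).
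\end{equation}

\begin{claim}\label{cl:clean}
Let $B$ be $i$-clean. Then $\cG_B$ contains every set $T\subseteq[n]\setminus B$ of size at most $i$ that is not bad, and contains no bad set of size at most $i$.
\end{claim}

\begin{proof}
Let $T$ be as in the first assertion and let $Y\subseteq B$. An $r$-set that contains $T\cup Y$ and is not in $\cH$ either meets $J\setminus T$ or lies in $\cM$. The first alternative has proportion $O(p)$. The second has proportion
\[
\mu(\cM(T\cup Y))\le(1+o(1))p^{-|T|}\mu(\cM(Y))\le1/4+o(1).
\]
Thus $T\cup Y$ is rich by~\eqref{eq:dense}, and $T\in\cG_B$.

If $G\in\cG_B$ were bad with $|G|\le i$, we would now have $\cT_i(J\cup G)\cup\{G\}\subseteq\cG_B$. This contradicts Lemma~\ref{lem:local}(i) and Claim~\ref{cl:noimprove}.
\end{proof}

The next claim shows that the generators account for almost all of $\cE$.

\begin{claim}\label{cl:assign}
After discarding from $\cE$ a subfamily of density $o(D)+O(p^{j+2})$, we can assign to each remaining member $A$ a bad set $G\subseteq A$ so that, for every $G$, the members assigned to $G$ have density at most $4^{L+3}p^{|G|}g(G)^2$.
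\end{claim}

\begin{proof}
Put $\theta:=1/(2b+4)$. Treat each $S\in2^J\setminus\cT$ separately, starting with $\cA:=\cE(S,J)$. As long as $\mu(\cA)\ge p^{j+2}$, write $d(Y):=\mu(\cA(Y))$, choose a set $R$ that maximizes $d(R)p^{\theta|R|}$, and remove from $\cA$ the \emph{piece} consisting of all members that contain $R$. Discard what is left at the end. The total density discarded in this way is $O(p^{j+2})$.

Consider one piece, with the function $d$ at the time of its removal, and put $T:=S\cup R$. Comparing $R$ with $\emptyset$ gives $d(R)\ge p^{j+2}$ and $|R|\le(j+2)/\theta$, so $|T|\le L$. Maximality also gives $d(R\cup Y)\le p^{-\theta|Y|}d(R)$ for all $Y$ disjoint from $J\cup R$.

Call such a set $Y$ thin if $d(R\cup Y)<p^\theta d(R)$. Suppose that $|Y|\le b$ and $Y$ is not thin. The proportion of members of $\cA(R\cup Y)$ that contain a given point $y$ is at most
\[
2p\,\frac{d(R\cup Y\cup\{y\})}{d(R\cup Y)}\le2p^{1-\theta(b+2)}=2p^{1/2}.
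\]
Also $\cA(R\cup Y)$ is a subfamily of $\cH(T\cup Y)$ of density at least $(1-o(1))p^{j+2+\theta}\ge p^{L+b}$. So $T\cup Y$ is $(L+b)$-rich. It follows that $T\in\cG_B$ whenever $B$ is disjoint from $T$ and has no thin subset.

Choose a uniformly random member of $\cA(R)$, and a random subset $Y$ of it of a given size. The probability of a particular $Y$ is $d(R\cup Y)/d(R)$ times its probability under the uniform distribution. So $Y$ is thin with probability at most $p^\theta$. By a union bound and Markov's inequality, all but a proportion $2^{b+1}p^\theta$ of the edges $A\in\cE$ in the piece satisfy $T\in\cG_B$ for at least half of the $b$-sets $B\subseteq A\setminus T$. Discard the other edges. Over all pieces, their density is $o(D)$.

Let $A$ be a remaining edge. Whenever $T\in\cG_B$, some $G$ with $S\subseteq G\subseteq T$ is a generator at $B$. There are at most $2^L$ choices for $G$, and $r\to\infty$. Hence one such $G$ is a generator at a proportion at least $\alpha:=2^{-L-2}$ of all $b$-subsets of $A\setminus G$. Assign $A$ to this $G$.

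Now fix $G$. Choose $A$ uniformly among the $r$-sets with $A\cap(J\cup G)=G$, and then choose random disjoint $b$-sets $B_1,B_2\subseteq A\setminus G$. The pair $(B_1,B_2)$ is uniform among the disjoint pairs outside $J\cup G$. So $G$ is a generator at both $B_1$ and $B_2$ with probability at most $2g(G)^2$. Given any $A$ assigned to $G$, this event has probability at least $\alpha^2-o(1)\ge\alpha^2/2$. Thus the members assigned to $G$ have density at most $4\alpha^{-2}p^{|G|}g(G)^2$.
\end{proof}

\begin{claim}\label{cl:order}
The members of $\cE$ assigned to sets of size at most $j$ have density $o(D)$. Moreover, $D=O(p^{j+1})$ and $\beta_j=O(p)$.
\end{claim}

\begin{proof}
Let $i\le j$. By Claim~\ref{cl:clean}, generators of size $i$ exist only at sets $B$ that are not $i$-clean. Hence $\sum_{|G|=i}g(G)^2\le Q\beta_i^2$. By Claim~\ref{cl:assign} and~\eqref{eq:beta}, the members assigned to sets of size $i$ have density $O(D^2/p^i)$, which is $o(D)$ because $D=o(p^j)$.

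By~\eqref{eq:sumg}, the members assigned to larger sets have density $O(p^{j+1})$. So $\mu(\cE)\le o(D)+O(p^{j+1})$. The remaining assertions follow from~\eqref{eq:DE} and~\eqref{eq:beta}.
\end{proof}

We now identify the sets of size $j+1$ in the next template. For $|T|=j+1$, let
\[
q(T):=\Pr[B\text{ is $j$-clean and }T\in\cG_B].
\]
If $B$ is $j$-clean, then by Claim~\ref{cl:clean} every bad $(j+1)$-set in $\cG_B$ is a generator. Therefore
\begin{equation}\label{eq:sumq}
\sum_{T\text{ bad}}q(T)\le Q.
\end{equation}
For a fixed $\delta\in(0,1/2]$, let $J_\delta$ be the union of $J$ and all bad $(j+1)$-sets $T$ with $q(T)\ge\delta$. Then $|J_\delta|\le|J|+(j+1)Q/\delta$. Let $\cX_\delta:=\binom{J_\delta}{j+1}$. Let $\eta_\delta\le\delta$ be the largest value of $q(T)$ over bad $(j+1)$-sets $T\not\subseteq J_\delta$, or $0$ if there are none. Put $\Lambda:=4^{L+3}Q$, which does not depend on $\delta$.

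A member of $\cE$ that meets $J_\delta$ in at most $j$ points cannot be assigned to a set in $\cX_\delta$. Since $g(T)\le q(T)+\beta_j$, Claims~\ref{cl:assign} and~\ref{cl:order} and~\eqref{eq:sumg} give
\begin{equation}\label{eq:low}
\mu\big(\{A\in\cE\colon|A\cap J_\delta|\le j\}\big)\le(\Lambda\eta_\delta+o(1))p^{j+1}.
\end{equation}
For $T\in\cX_\delta$, Lemma~\ref{lem:local}(ii) and $\beta_j=o(1)$ give
\begin{equation}\label{eq:mid}
\mu\big(\{A\in\cH\colon A\cap J_\delta=T\}\big)\le(q(T)^2+o(1))p^{j+1}.
\end{equation}
The $r$-sets that meet $J_\delta$ in more than $j+1$ points have density $O(p^{j+2})$.

\begin{claim}\label{cl:square}
We have $\sum_{T\in\cX_\delta}q(T)(1-q(T))\le\Lambda\eta_\delta+o(1)$.
\end{claim}

\begin{proof}
Write $\mu_0:=\mu(\gen{\cT_j(J_\delta)})$. The estimates above show that
\[
\mu(\cH)\le\mu_0+\Big(\sum_{T\in\cX_\delta}q(T)^2+\Lambda\eta_\delta+o(1)\Big)p^{j+1}.
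\]
With probability $1-o(1)$, the set $B$ is $j$-clean and disjoint from $J_\delta$. For every such $B$, the template $\cT_j(J_\delta)\cup(\cX_\delta\cap\cG_B)$ is contained in $\cG_B$ by Claim~\ref{cl:clean}, and is therefore admissible. By~\eqref{eq:class} and~\eqref{eq:beat},
\[
\mu(\cH)\ge\mu_0+\big(|\cX_\delta\cap\cG_B|-o(1)\big)p^{j+1}.
\]
Averaging over these $B$ replaces $|\cX_\delta\cap\cG_B|$ by $\sum_{T\in\cX_\delta}q(T)$, up to $o(1)$. Comparing the two bounds proves the claim.
\end{proof}

By Claim~\ref{cl:square} and the definition of $J_\delta$, every bad $(j+1)$-set $T$ satisfies $q(T)(1-q(T))\le\Lambda\delta+o(1)$. As $\delta$ is arbitrary, the maximum of $q(T)(1-q(T))$ over these sets tends to $0$. In particular, $\eta_{1/2}=o(1)$.

Put $J':=J_{1/2}$ and apply Claim~\ref{cl:square} with $\delta=1/2$. It shows that $q(T)$ is $o(1)$ or $1-o(1)$ for every $T\in\cX_{1/2}$. Define
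\[
\cY:=\{T\in\cX_{1/2}\colon q(T)\ge1/2\}\qquad\text{and}\qquad\cT':=\cT_j(J')\cup\cY.
\]
The family $\cY$ is bounded, so there is a $j$-clean set $B$, disjoint from $J'$, with $\cY\subseteq\cG_B$. Then $\cT'\subseteq\cG_B$, and hence $\cT'$ is admissible. By~\eqref{eq:low} and~\eqref{eq:mid}, we have $\mu(\cH\setminus\gen{\cT'})=o(p^{j+1})$. Together with~\eqref{eq:beat}, this gives $\mu(\cH\triangle\gen{\cT'})=o(p^{j+1})$.

It remains to check that $|J'|\le s_{j+1}$. For $j\le b$ this follows from $|J'|\le s_j+2(j+1)Q$. For $j>b$ it follows from the next claim.

\begin{claim}
If $j>b$, then $J'=J$.
\end{claim}

\begin{proof}
Otherwise there are a $j$-clean set $B$, a bad $(j+1)$-set $T\in\cG_B$ and a point $x\in T\setminus J$. The set $G:=T\setminus\{x\}$ is bad and has size $j$. By Claim~\ref{cl:noimprove}, there is a sketch with all terms in $\cT_j(J\cup G)\cup\{G\}$.

We have $\cT_j(J\cup G)\subseteq\cG_B$ by Claim~\ref{cl:clean}, so $G$ must occur in this sketch. Since $|G|>b$, it occurs exactly once. No term contains $x$, so by Fact~\ref{fact:sketch}(iii) we may replace $G$ by $T$. The result is a sketch in $\cG_B$, a contradiction.
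\end{proof}

This completes the induction and the proof of Proposition~\ref{prop:stab}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We first prove two lemmas that are also needed in Section~\ref{sec:ar}. In both, $\cH$ is tame and $|\cH|\ge\ex(n,\cF^r)$. Let $(J,\cT)$ be given by Proposition~\ref{prop:stab} with $m:=2(j_0+b)$, and put
\[
\cE:=\cH\setminus\gen{\cT},\qquad\cM:=\gen{\cT}\setminus\cH,\qquad\gamma:=\mu(\cE).
\]
Since $\gen{\cT}$ is $\cF^r$-free, we have $\mu(\cM)\le\gamma=o(p^m)$.

\begin{lemma}\label{lem:once}
For every $S\in2^J\setminus\cT$ there is $F\in\cF$ that has, after reordering its edges, a sketch $(S_1,\dots,S_k)$ with $S_1=S$ and $S_2,\dots,S_k\in\cT$.
\end{lemma}

\begin{proof}
Take a set $R\subseteq[n]\setminus J$ of size $b+1$, and consider the template
\[
\{T\subseteq J\cup R\colon T\cap J\in\cT\}\cup\{S\cup R\}
\]
with core $J\cup R$. It generates an $r$-graph of density $\mu(\gen{\cT})+(1+o(1))p^{|S|+b+1}$. This exceeds $\mu(\cH)$, because $|S|+b+1\le m$. So the template contains a sketch. By Fact~\ref{fact:sketch}(i) and (ii), the set $S\cup R$ occurs in this sketch exactly once. Now intersect all terms with $J$.
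\end{proof}

\begin{lemma}\label{lem:boot}
Suppose that $\cE\ne\emptyset$, and let $S$ be a most frequent value of $A\cap J$ over $A\in\cE$. Then there are $F\in\cF$, a full sketch $(K_1,\dots,K_k)$ of $F$ with map $\phi$, and a set $X=J\cup\phi(V(F))$ containing all $K_i$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $K_1\cap J=S$ and $\mu(\cH(K_1,X))\ge\mu(\cH(S,J))$.
\item Let $\cL$ and $\cL'$ each contain at least a third of the members of $\cH(K_1,X)$. Then there are $Z\in\cL$, $Z'\in\cL'$ and $A_i,A_i'\in\cH$ for $2\le i\le k$, with $A_i\cap X=A_i'\cap X=K_i$, such that $Z\cup Z'$ and all the sets $A_i\setminus X$ and $A_i'\setminus X$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the sketch from Lemma~\ref{lem:once}. Extend its map $\phi$ by a uniformly random injection of $V(F)\setminus U$ into $[n]\setminus J$, and put $K_i:=S_i\cup\phi(e_i\setminus U)$. By symmetry, the expectation of $\mu(\cH(K_1,X))$ is $\mu(\cH(S,J))$. Fix $\phi$ so that (i) holds. Note that $\mu(\cH(S,J))\ge2^{-j_0}\gamma$.

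For (ii), split $[n]\setminus X$ at random into $2k-1$ parts, each $q$-random with $q:=1/(2k-1)$. Lemma~\ref{lem:slice} with exponent $4$ shows that $\mu_q(\cL^\uparrow)$ and $\mu_q(\cL'^\uparrow)$ are $\Omega(\gamma^{1/4})$. By Harris' inequality~\cite{Ha}, the first part contains both a member of $\cL$ and a member of $\cL'$ with probability $\Omega(\gamma^{1/2})$.

Reserve two of the other parts for each $i\ge2$. Since $K_i\cap J\in\cT$, every $r$-set $A\notin\cH$ with $A\cap X=K_i$ lies in $\cM$. So $1-\mu(\cH(K_i,X))=O(\gamma p^{-|X|})$ by~\eqref{eq:class}. A part has fewer than $r$ points with probability $e^{-\Omega(n)}$. Hence a part reserved for $i$ contains no member of $\cH(K_i,X)$ with probability
\[
O(\gamma p^{-|X|})+e^{-\Omega(n)}=o(\gamma^{1/2}).
\]
Here we used $\gamma=o(p^m)$, $m\ge2|X|$ and $\gamma\ge\binom nr^{-1}=e^{-o(n)}$. Thus some partition has all the required properties.
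\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\cH$ be extremal. Then $\cH$ is tame, and the lemmas above apply. If $\cE\ne\emptyset$, use Lemma~\ref{lem:boot} with $\cL=\cL'=\cH(K_1,X)$. The edges $K_1\cup Z,A_2,\dots,A_k$ form a copy of $F^r$ in $\cH$, a contradiction. So $\cH\subseteq\gen{\cT}$, and by extremality $\cH=\gen{\cT}$.

The coefficients of templates with $|J|\le j_0$ are bounded integers, and $\binom{n-i-1}{r-i-1}\le p\binom{n-i}{r-i}$. Thus~\eqref{eq:size} shows that, for every admissible template $\cT$ with $|J|\le j_0$ that is not optimal,
\begin{equation}\label{eq:gap}
|\gen{\cT}|\le\sum_{i=1}^{j_0}c_i\binom{n-i}{r-i}-\frac12\binom{n-j_0}{r-j_0}.
\end{equation}
Every optimal template generates an $\cF^r$-free $r$-graph with exactly $\sum_ic_i\binom{n-i}{r-i}$ edges. The theorem follows.
\end{proof}

\section{Proofs for anti-Ramsey results}\label{sec:ar}

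In this section $F$ has $k+1\ge3$ edges and $\cF:=F_-$. We choose $b\ge|V(F)|$ and $h\ge k+1$. The words admissible, optimal and tame refer to $\cF$.

Let $(J,\cT)$ be a template. A coloring $\psi$ of $2^J\setminus\cT$ is \textbf{good} if every sketch of $F$ with terms in $2^J$ has two terms outside $\cT$, in different positions, with the same color. Write $|\psi|$ for the number of colors used. If $\cT$ is admissible, then the constant coloring is good, since a sketch of $F$ with at most one term outside $\cT$ yields a sketch of a member of $\cF$ in $\cT$. Define
\[
a(F):=1+\max\{|\psi|\colon\psi\text{ is a good coloring for an optimal template}\}\ge2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ar}]
Take an optimal template and a good coloring $\psi$ with $a(F)-1$ colors. Give the members of $\gen{\cT}$ distinct new colors, and give every other $r$-set $A$ the color $\psi(A\cap J)$. By Fact~\ref{fact:sketch}(i), there is no rainbow $F^r$. So Theorem~\ref{thm:exact} gives $\ar(n,F^r)\ge\ex(n,\cF^r)+a(F)$.

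Conversely, let $\chi$ be a coloring of $\binom{[n]}{r}$ with no rainbow $F^r$ and as many colors as possible. Let $\cH$ consist of one $r$-set of each color. Then $|\cH|>\ex(n,\cF^r)$. Whenever we consider a member of $\cF$, we denote its edges by $e_1,\dots,e_k$ and the deleted edge by $e_0$.

\begin{claim}
The $r$-graph $\cH$ is tame.
\end{claim}

\begin{proof}
Suppose that rich sets $K_1,\dots,K_k$ form a full sketch of $F-e_0$ with map $\phi$. Apply Lemma~\ref{lem:embed} with $X:=\phi(V(F))\cup\bigcup_iK_i$ and with each $K_i$ listed twice. This gives two edges of $\cH$ for each $i$. Choose an $r$-set $A_0$ with $A_0\cap X=\phi(e_0)$ that is disjoint from all these edges outside $X$. For each $i$, one of the two edges has a color different from $\chi(A_0)$. These $k$ edges and $A_0$ form a rainbow $F^r$.
\end{proof}

We may therefore use $(J,\cT)$, $\cE$ and $\cM$ as in Section~\ref{sec:exact}. Note that $\cE\ne\emptyset$.

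\begin{claim}\label{cl:few}
We have $|\cM|\le|\cE|=O(n^b)$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:boot}. By part (i) and~\eqref{eq:class},
\[
|\cH(K_1,X)|\ge(1-o(1))p^b|\cH(S,J)|\ge(1-o(1))2^{-j_0}p^b|\cE|.
\]
So it suffices to show that $|\cH(K_1,X)|\le1$. Otherwise, partition $\cH(K_1,X)$ into $\cL$ and $\cL'$, each containing at least a third of its members, and apply part (ii). Choose an $r$-set $A_0$ with $A_0\cap X=\phi(e_0)$ that is disjoint, outside $X$, from all the sets obtained.

The edges $K_1\cup Z$ and $K_1\cup Z'$ of $\cH$ are distinct, so one of them has a color different from $\chi(A_0)$. The same holds for $A_i$ and $A_i'$, for every $i\ge2$. These edges and $A_0$ form a rainbow $F^r$.
\end{proof}

Claim~\ref{cl:few} allows us to choose edges greedily, as follows.
\begin{enumerate}[label=($*$)]
\item Let $K$ be bounded with $K\cap J\in\cT$, and let $J\cup K\subseteq W\subseteq[n]$ with $|W|\le n/2$. Then there is $A\in\cH$ with $A\cap W=K$ whose color avoids any $h$ prescribed colors.
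\end{enumerate}
Indeed, at least $\binom{\lfloor n/2\rfloor}{b+1}>|\cM|+h$ sets $A\in\binom{[n]}r$ satisfy $A\cap W=K$, and all of them lie in $\gen{\cT}$.

\begin{claim}\label{cl:const}
For every $S\in2^J\setminus\cT$, all $r$-sets $A$ with $A\cap J=S$ have the same color.
\end{claim}

\begin{proof}
Suppose that $A\cap J=A'\cap J=S$ and $\chi(A)\ne\chi(A')$. Take a sketch $(S_1,\dots,S_k)$ of $F-e_0$ as in Lemma~\ref{lem:once}, with its map from $U$ into $J$. We extend this map to two injections $\phi$ and $\phi'$ on $V(F)$.

Outside $U\cup e_1$, the two maps agree and take values outside $J\cup A\cup A'$. If $|(A\cap A')\setminus J|\ge b$, they also agree on $e_1\setminus U$ and map it into $(A\cap A')\setminus J$. Otherwise, $\phi$ maps $e_1\setminus U$ into $A\setminus A'$ and $\phi'$ maps it into $A'\setminus A$, which is possible because $r$ is large.

Let $A_0$ be an $r$-set consisting of $\phi(e_0)\cup\phi'(e_0)$ and of points outside $J\cup A\cup A'\cup\phi(V(F))$. By symmetry, assume that $\chi(A_0)\ne\chi(A)$. The points of $\phi'(e_0)\setminus\phi(e_0)$ lie outside $J\cup A\cup\phi(V(F))$. Hence $A_0$, $A$ and the sets $K_i:=S_i\cup\phi(e_i\setminus U)$ for $i\ge2$ form a full sketch of $F$ with map $\phi$.

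Using $(*)$, enlarge $K_2,\dots,K_k$ one at a time to edges of $\cH$, always using new points and a color not used so far. This produces a rainbow $F^r$.
\end{proof}

Let $\psi(S)$ be the common color given by Claim~\ref{cl:const}. We show that $\psi$ is good. Otherwise, $F$ has a sketch in $2^J$ whose terms outside $\cT$ have distinct colors. Make it full by Fact~\ref{fact:sketch}(iv), using points outside $J$. Enlarge the terms that came from outside $\cT$ to $r$-sets using new points outside $J$. These $r$-sets have distinct colors. Then enlarge the remaining terms by $(*)$. This gives a rainbow $F^r$, a contradiction.

The coloring $\chi$ uses at most $|\gen{\cT}|+|\psi|$ colors, and $|\psi|\le2^{j_0}$. Since $\chi$ uses more than $\ex(n,\cF^r)$ colors and $\binom{n-j_0}{r-j_0}\to\infty$, inequality~\eqref{eq:gap} shows that $\cT$ is optimal. Therefore $\chi$ uses at most $\ex(n,\cF^r)+a(F)-1$ colors, as required.
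\end{proof}

\section{Concluding remarks}

$\bullet$ Neither restriction in Theorem~\ref{thm:exact} can simply be dropped. If $F$ is a graph with $r<\chi(F)$, then $\ex(n,F^r)$ has order $n^r$. If $n<|V(F^r)|$, then the complete $r$-graph is $F^r$-free. Our proof gives no useful value of $C$. It would be interesting to know whether, for trees and large $n$, the extremal families are juntas for all $r$ above an absolute constant.

\medskip\noindent
$\bullet$ The bound $j_0$ on the core is a tower whose height grows with $|V(F)|$, and is surely far from the truth. For sunflowers, the core must hold an extremal sunflower-free family, so it can be exponentially large in $|V(F)|$. Is it polynomially bounded when $F$ is a graph?

\medskip\noindent
$\bullet$ We have not solved the finite problem for any new class of hypergraphs. Stars with an even number of edges, which are not covered by the exact formula in~\cite{HW}, and complete bipartite graphs are natural first cases.

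\end{document}
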